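# Rigid lattices, modular character formulas, and the obstruction to lifting mod 2 and mod 3 eigenforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allen and Wake lifted certain multiplicity-free two-term character formulas in a nilpotent block with cyclic defect group to exact sequences of lattices. We show that in such a block every exact character formula among rigid lattices lifts, with arbitrary multiplicities and any number of terms, and that this property characterizes these blocks. We also replace their theorem on minimal lifts of mod 3 eigenforms by an exact counting formula, valid for $p=2,3$, all weights $k\ge2$, all depths and any number of ramified primes. An obstruction is possible in exactly seven cases. In particular, minimal lifts can be obstructed at a vexing prime.

## 1. Results

Throughout, $K/\mathbb Q_p$ is a finite extension with ring of integers $\mathcal O$, uniformizer $\varpi$ and residue field $\mathbb F$. For a lattice $L$ we write $KL=K\otimes L$ and $\bar L=L/\varpi L$.

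### 1.1. Character formulas

Let $G$ be a finite group, assume that $K$ contains the $|G|$-th roots of unity, and let $B=e\mathcal OG$ be a block.

To my knowledge, the best previous result is the following theorem of Allen and Wake [AW, Theorem 1.1]. Suppose that $B$ is nilpotent with cyclic defect group, that $\pi$ is a simple $KB$-module, and that
$$\pi=KM-K\operatorname{Ind}_H^G\theta$$
with $M$ projective and $\theta:H\to\mathcal O^\times$ a character. Suppose also that $K\operatorname{Ind}_H^G\theta$ is multiplicity free, and that

> **(R)** there is no $s\in G$ for which the character $\theta^{-1}\theta^s$ of $H\cap s^{-1}Hs$ is nontrivial of $p$-power order.

Then some lattice $\tilde\pi\subset\pi$ fits in an exact sequence
$$0\to\tilde\pi\to eM\to e\operatorname{Ind}_H^G\theta\to0.\tag{1.1}$$

A lattice $L$ is *rigid* if $\operatorname{Ext}^1_{\mathcal OG}(L,L)=0$ (see [Ei]). Projective lattices and summands of permutation lattices are rigid. Condition (R) says exactly that $\operatorname{Ind}_H^G\theta$ is rigid (§2.1).

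**Theorem A.** *For any block $B$, the following are equivalent.*

1. *$B$ is nilpotent with cyclic defect group.*
2. *Every finitely generated $KB$-module contains a full rigid lattice, unique up to isomorphism. Moreover, if $L_0,\dots,L_r$ are rigid $B$-lattices and there is an exact sequence $0\to KL_0\to\cdots\to KL_r\to0$, then there is an exact sequence of $B$-lattices*
$$0\to L_0\to\cdots\to L_r\to0.$$
3. *If $M$ is a projective $B$-lattice, $N$ is a rigid $B$-lattice, and $KN$ is a quotient of $KM$, then $N$ is a quotient of $M$.*

The hypothesis in (2) involves only the characters $\chi_j$ of the $L_j$. It says that each sum $\chi_j-\chi_{j-1}+\cdots\pm\chi_0$ is a character or zero, and that the last sum is zero.

**Corollary 1.1.** *Let $B$ be nilpotent with cyclic defect group. Let $M,N$ be rigid $\mathcal OG$-lattices, and let $\pi$ be any $KB$-module with $\pi=eKM-eKN$. Then the rigid lattice $\tilde\pi\subset\pi$ fits in an exact sequence*
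$$0\to\tilde\pi\to eM\to eN\to0.$$
*If $M$ is projective, then $\hat H^n(G',\tilde\pi)\cong\hat H^{n-1}(G',eN)$ for all $G'\le G$ and $n\in\mathbb Z$.*

Thus (1.1) holds without multiplicity freeness and without irreducibility of $\pi$, and its last two terms may be any rigid lattices. Section 2.4 applies this to cuspidal representations of $\mathrm{GL}_n(q)$, where multiplicity freeness fails.

The description of rigid lattices in the proof parallels the classification of rigid modules over plane curve singularities by Burban, Iyama, Keller and Reiten [BIKR]. The main new points are the lifting of exact sequences and the converse.

### 1.2. Lifts of modular forms

Let $p\in\{2,3\}$. Put $\zeta=i$ if $p=2$ and $\zeta=e^{2\pi i/3}$ if $p=3$. Let $E=\mathbb Q(\zeta)$ and $R=\mathbb Z[\zeta]$, and let $c$ denote complex conjugation. Let $\eta$ be the quadratic Dirichlet character of $E$, so that $\eta(m)=0$ when $p\mid m$.

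The following was known.

- Serre found irreducible mod $p$ representations $\bar\rho$ having no modular lift of minimal weight, level and nebentypus. He and Carayol traced this to elliptic points, which confine the phenomenon to representations induced from $E$ (see [Ca2, Di]).
- Allen and Wake treated $p=3$, weight $2$, level $\Gamma_0(\ell^2)$ and one vexing prime $\ell$ of depth zero. They proved that a nonminimal lift forces a minimal one, and that the converse fails [AW, Theorem 1.3, Example 1.4]. They asked what happens at higher depth, what happens when vexing and principal series primes both occur, and whether the obstruction can be made explicit.
- For $p>3$, Lang, Pollack and Wake proved that the number of lifts does not depend on the type at a depth-zero vexing prime [LPW, Theorem 1.1].

Allen and Wake have also announced a deformation-theoretic criterion for lifts of minimal weight, level and nebentypus when $p=3$ [Al]. I have seen only the announcement.

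Let $\bar\rho=\operatorname{Ind}_E^{\mathbb Q}\bar\psi$ be irreducible over $\bar{\mathbb F}_p$. Put $C_\ell=(R\otimes\mathbb Z_\ell)^\times$. Since $E$ has class number one, we may view $\bar\psi$ as a character of $\prod_\ell C_\ell$ that is trivial on $R^\times$. Our Artin maps send uniformizers to geometric Frobenius elements, and $\mathrm{Frob}$ denotes arithmetic Frobenius.

The character $\bar\psi/\bar\psi^c$ is nontrivial. It is trivial on $C_p$, which is generated by $-1$ and a pro-$p$ group. Its conductor is therefore an integer $\mathfrak c>1$ prime to $p$. The vexing primes of $\bar\rho$ are the inert primes dividing $\mathfrak c$.

A *type for $\bar\rho$* is a continuous finite-order character $\theta=\prod\theta_\ell$ of $\prod_{\ell\ne p}C_\ell$ that lifts $\bar\psi$ and satisfies $\theta_\ell=\theta_\ell^c$ for $\ell\nmid\mathfrak c$. We evaluate $\theta$ on $R^\times$ through the diagonal embedding. Define a representation $\tau(\theta_\ell)$ of the inertia group $I_\ell$ by

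- $\tau(\theta_\ell)=\chi_1\oplus\chi_2$ if $\ell$ splits and $\theta_\ell=(\chi_1,\chi_2)$;
- $\tau(\theta_\ell)=\theta_\ell\oplus\theta_\ell^c$ if $\ell$ is inert.

For $k\ge2$ with $\theta(-1)=(-1)^k$, let $n_k(\theta)$ be the number of newforms $f$ over $\bar{\mathbb Q}_p$, of weight $k$ and level prime to $p$, such that
$$\bar\rho_f\cong\bar\rho\qquad\text{and}\qquad\rho_f|_{I_\ell}\cong\tau(\theta_\ell)\ \text{ for all }\ell\ne p.$$
The minimally ramified lifts are those of the Teichmüller type $\theta_0$, which satisfies $\theta_0(\zeta)=1$. We write $[\theta(\zeta)=1]$ for the indicator of that condition.

**Theorem B.**

1. *For fixed $\bar\rho$ and $k$, the integer*
$$n_k(\theta)+\eta\big((k-1)\mathfrak c\big)\,[\theta(\zeta)=1]$$
*is the same for all types $\theta$ with $\theta(-1)=(-1)^k$.*
2. *We have $n_k(\theta)>0$ except possibly in the seven cases below.*
3. *In each of the seven cases there are $\bar\rho$ and $\theta$, with the conductor shown in the last column, for which $n_k(\theta)=0$.*

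| $p$ | $k$ | $\eta(\mathfrak c)$ | $\theta(\zeta)$ | example $\mathfrak c$ |
|---|---|---|---|---|
| 2 | 2 | $+1$ | $=1$ | 9 |
| 2 | 2 | $-1$ | $\ne1$ | 11 |
| 3 | 2 | $+1$ | $=1$ | 16 |
| 3 | 2 | $-1$ | $\ne1$ | 8 |
| 3 | 3 | $+1$ | $\ne1$ | 4 |
| 3 | 3 | $-1$ | $=1$ | 8 |
| 3 | 5 | $+1$ | $=1$ | 4 |

Here $\eta(\mathfrak c)=(-1)^r$, where $r$ counts the vexing primes $\ell$ whose depth $v_\ell(\mathfrak c)-1$ (after a minimal twist) is even. Principal series primes do not affect the sign. Serre's example has $\mathfrak c=13$ and $r=0$, and the setting of Allen and Wake has $r=1$. The third row shows that their conclusion fails at odd depth.

Theorem B comes from Theorem 3.1, a counting formula for every irreducible $\bar\rho$ and arbitrary local conditions, including conditions at $p$. When $\bar\rho$ is not induced from $E$, that formula says that congruent local types have equally many lifts. Together these results contain the vexing-prime theorem of [AW].

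In the seven exceptional cases, part (1) shows that $n_k(\theta)=0$ exactly when the types with the opposite value of $[\theta(\zeta)=1]$ each have a unique lift. We do not give a Galois-cohomological criterion for this.

## 2. Proof of Theorem A

### 2.1. A criterion for rigidity

For lattices $X,Y$ over a group ring, the sequence $0\to Y\xrightarrow{\varpi}Y\to\bar Y\to0$ gives
$$0\to\operatorname{Hom}(X,Y)/\varpi\to\operatorname{Hom}(\bar X,\bar Y)\to\operatorname{Ext}^1(X,Y)[\varpi]\to0.\tag{2.1}$$
The module $\operatorname{Ext}^1(X,Y)$ has finite length. It therefore vanishes if and only if $\operatorname{rank}\operatorname{Hom}(X,Y)=\dim\operatorname{Hom}(\bar X,\bar Y)$.

Take $X=Y=\operatorname{Ind}_H^G\theta$. By Mackey's formula, the rank counts double cosets $HsH$ with $\theta=\theta^s$ on $H\cap s^{-1}Hs$, and the dimension counts those with $\bar\theta=\bar\theta^s$. So rigidity is equivalent to (R). The same count shows that permutation lattices are rigid.

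Summands of rigid lattices are rigid. Hence Corollary 1.1 follows from Theorem A(2) and the cohomological triviality of projective modules.

### 2.2. (1) implies (2)

A nilpotent block with defect group $D$ is Morita equivalent to $\mathcal OD$ [BP, Pu]. So we may replace $B$ by $A=\mathcal O[x]/(x^d-1)$, where $d=|D|$.

Let $Z\subset\mathcal O$ be the set of $d$-th roots of unity. For $I\subset Z$ put
$$f_I=\prod_{z\in I}(x-z),\qquad A_I=\mathcal O[x]/(f_I).$$
A $KA$-module is determined by its multiplicity function $\gamma:Z\to\mathbb Z_{\ge0}$. It contains the full lattice
$$L(\gamma)=\bigoplus_{j\ge1}A_{I_j},\qquad I_j=\{z:\gamma(z)\ge j\}.$$

**Step 1. The rigid lattices are exactly the $L(\gamma)$.**

The module $\operatorname{Hom}(A_I,A_J)$ has rank $|I\cap J|$. Since $\bar A_I=\mathbb F[x]/(x-1)^{|I|}$, the space $\operatorname{Hom}(\bar A_I,\bar A_J)$ has dimension $\min(|I|,|J|)$. By (2.1),
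$$\operatorname{Ext}^1_A(A_I,A_J)=0\iff I\subset J\ \text{ or }\ J\subset I.\tag{2.2}$$
In particular, $L(\gamma)$ is rigid.

Conversely, let $X$ be rigid. Then $\operatorname{End}(X)/\varpi=\operatorname{End}(\bar X)$. Since orthogonal idempotents lift, a decomposition of $\bar X$ into cyclic modules lifts to a decomposition of $X$. Each summand is cyclic by Nakayama's lemma. A cyclic lattice is the image of $A$ in a quotient of $KA=\prod_ZK$, so it is some $A_I$. By (2.2), the sets $I$ that occur form a chain. Hence $X\cong L(\gamma)$, where $\gamma$ is the multiplicity function of $KX$.

**Step 2. If $J\subset I_1$, there is an exact sequence $0\to L(\gamma-1_J)\to L(\gamma)\to A_J\to0$.**

Let $m=\max\gamma$. Let $b_j$ be the generator $1$ of the summand $A_{I_j}$, with $I_{m+1}=\emptyset$ and $b_{m+1}=0$. Define
$$\phi:L(\gamma)\to A_J,\qquad\phi(b_j)=f_{J\setminus I_j}.$$
This is well defined because $f_J$ divides $f_{I_j}f_{J\setminus I_j}$. It is surjective because $\phi(b_1)=1$.

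For $1\le j\le m$ put
$$J_j=J\cap(I_j\setminus I_{j+1}),\qquad I_j'=I_j\setminus J_j,\qquad v_j=f_{J_j}b_j-b_{j+1}.$$
Since $J\setminus I_{j+1}$ is the disjoint union of $J\setminus I_j$ and $J_j$, we have $\phi(v_j)=0$. The quotient of $L(\gamma)$ by the $v_j$ is generated by $b_1$ and killed by $\prod_jf_{J_j}=f_J$. So $\phi$ maps this quotient isomorphically onto $A_J$, and the $v_j$ generate $\ker\phi$.

Next, $I_{j+1}\subset I_j'$, so
$$f_{I_j'}v_j=f_{I_j}b_j-f_{I_j'}b_{j+1}=0.$$
Also $I_j'=\{z:(\gamma-1_J)(z)\ge j\}$. Thus $\ker\phi$ is a quotient of $\bigoplus_jA_{I_j'}=L(\gamma-1_J)$. These two lattices have the same rank, so they are isomorphic.

**Step 3. For all $\alpha,\beta$ there is an exact sequence $0\to L(\alpha)\to L(\alpha+\beta)\to L(\beta)\to0$.**

We use induction on $\max\beta$, the case $\beta=0$ being trivial. Let $J$ be the support of $\beta$, and put $\beta'=\beta-1_J$. Induction and Step 2 give inclusions
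$$L(\alpha)\subset L(\alpha+\beta')\subset L(\alpha+\beta)$$
with successive quotients $L(\beta')$ and $A_J$.

The lattice $L(\beta')$ is a sum of modules $A_I$ with $I\subset J$. So $\operatorname{Ext}^1_A(A_J,L(\beta'))=0$ by (2.2), and
$$L(\alpha+\beta)/L(\alpha)\cong A_J\oplus L(\beta')=L(\beta).$$

**Step 4. Splicing.**

Given an exact sequence over $K$ as in (2), let $\alpha_j$ be the multiplicity function of the kernel of the map leaving $KL_j$. Then $\alpha_0=0$, and we put $\alpha_{r+1}=0$. By Step 1, $L_j\cong L(\alpha_j+\alpha_{j+1})$. Step 3 gives exact sequences
$$0\to L(\alpha_j)\to L_j\to L(\alpha_{j+1})\to0.$$
Splicing them proves (2).

### 2.3. The remaining implications

To deduce (3) from (2), choose a rigid lattice in the kernel of a surjection $KM\to KN$ and lift the resulting short exact sequence.

Now assume (3), and let $D$ be a defect group of $B$.

*The block has one simple module.* Let $Q$ be an indecomposable projective $B$-lattice, let $\chi$ be an irreducible character occurring in $KQ$, and let $e_\chi\in KG$ be its central idempotent. The lattice $e_\chi Q$ is projective over the order $e_\chi B$. Any self-extension of $e_\chi Q$ is again an $e_\chi B$-lattice, and hence splits. So $e_\chi Q$ is rigid. It has the same simple head as $Q$.

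Suppose $\chi$ also occurs in an indecomposable projective $Q'$. By symmetry we may assume that its multiplicity in $Q'$ is at least its multiplicity in $Q$. Then (3) gives a surjection $Q'\to e_\chi Q$, so $Q'\cong Q$. The decomposition matrix of a block is indecomposable, so $B$ has only one indecomposable projective lattice $Q$.

*The group $D$ has rank at most one.* Suppose $0\to X'\to Q^m\to X\to0$ is exact and $X$ is a rigid lattice. Since $\operatorname{Ext}^i(X,Q)=0$ for $i>0$, we have
$$\operatorname{Ext}^1(X',X')\cong\operatorname{Ext}^2(X,X')\cong\operatorname{Ext}^1(X,X)=0.$$
So (3) gives
$$X'\text{ is again a rigid quotient of }Q^m.\tag{2.3}$$
Thus every rigid $B$-lattice has a projective resolution with terms of bounded rank.

Apply this to $X=e\mathcal O[G/D]$. Its Brauer quotient at $D$ is $\operatorname{Br}_D(e)\,\mathbb F[N_G(D)/D]$. This is nonzero, because $\operatorname{Br}_D(e)$ is a nonzero idempotent and $\mathbb FN_G(D)\to\mathbb F[N_G(D)/D]$ has nilpotent kernel. So the permutation lattice $X|_D$ has a trivial summand.

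It follows that $\dim H^n(D',\mathbb F)$ is bounded in $n$ for every $D'\le D$. Hence $D$ has no subgroup $(\mathbb Z/p)^2$, and $D$ is cyclic or generalized quaternion.

*Conclusion.* A block with one simple module and a cyclic or generalized quaternion defect group is nilpotent, by Dade [Da] and Olsson [Ol] respectively. So $B$ is Morita equivalent to $\mathcal OD$, and (3) holds for $\mathcal OD$. Apply (2.3) to the trivial $\mathcal OD$-lattice with $m=1$. The augmentation ideal is then generated by one element. So $\dim H^1(D,\mathbb F)\le1$, and $D$ is cyclic. ∎

### 2.4. Two examples

**Cuspidal representations of $\mathrm{GL}_n(q)$.** Let $n$ be even, and let $q$ be a prime power of order $n$ modulo $p$. Put $G=\mathrm{GL}_n(q)$ and $T=\mathbb F_{q^n}^\times$. Let $\theta:T\to\mathcal O^\times$ have reduction in general position. By [AW, Theorem 3.3], the cuspidal representation $\pi_\theta$ lies in a nilpotent block $e\mathcal OG$ with cyclic defect group. Let $Q$ be the indecomposable projective lattice of this block. We claim that for some $m$ there is an exact sequence
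$$0\to\tilde\pi_\theta\to Q^m\to e\operatorname{Ind}_T^G\theta\to0.$$

The torus $T$ contains a Sylow $p$-subgroup of $G$, and each nontrivial $p$-element of $T$ generates $\mathbb F_{q^n}$ over $\mathbb F_q$. So $T\cap s^{-1}Ts$ has order prime to $p$ unless $s$ normalizes $T$. Together with general position, this gives (R).

Every $p$-singular element of $G$ is conjugate to a regular element $t\in T$. There the characters of $\pi_\theta$ and $\operatorname{Ind}_T^G\theta$ take the values $-\sum_j\theta(t^{q^j})$ and $\sum_j\theta(t^{q^j})$. Their sum is therefore a virtual projective character, and its component in the block is the character of some $Q^m$. Corollary 1.1 proves the claim.

For $n\ge4$ the theorem of [AW] does not apply. Indeed, $G$ has at most $q^n$ conjugacy classes, so by Cauchy–Schwarz its irreducible degrees sum to at most $q^{n(n+1)/2}$. This is less than $[G:T]$, so $\operatorname{Ind}_T^G\theta$ is not multiplicity free.

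**Rigidity cannot be dropped.** Let $p=3$ and let $G$ be dicyclic of order $24$. Write its cyclic subgroup of index two as $\mathbb Z/3\times\mathbb Z/4$, and let $\omega,\lambda$ be faithful characters of the two factors. The representations $\pi_j=\operatorname{Ind}(\omega^j\lambda)$, for $j=0,1,2$, form a nilpotent block with $Q=\operatorname{Ind}_{\mathbb Z/4}^G\lambda$.

For a faithful character $\theta$ of the subgroup $H$ of order $6$, the lattice $\operatorname{Ind}_H^G\theta$ is the direct sum of a lattice in $\pi_1$ and a lattice in $\pi_2$. So $\pi_0=KQ-K\operatorname{Ind}_H^G\theta$. But this decomposable lattice is not a quotient of $Q$.

## 3. A counting formula for arbitrary local conditions

The rest of the paper is independent of §2. We use the notation of §1.2. In this section $\bar\rho:G_{\mathbb Q}\to\mathrm{GL}_2(\mathbb F)$ is any continuous absolutely irreducible representation.

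Fix a finite set of primes $\Sigma$ containing $p$ and the primes where $\bar\rho$ ramifies. Identifying $\mathbb Z^2$ with $R$ gives
$$C=\prod_{\ell\in\Sigma}C_\ell\ \subset\ \mathcal K=\prod_{\ell\in\Sigma}\mathrm{GL}_2(\mathbb Z_\ell),\qquad P=R^\times/\{\pm1\}\ \subset\ \Delta=\mathrm{PSL}_2(\mathbb Z).$$
The group $P$ has order $p$. Characters $\phi$ of $G_E$ unramified outside $\Sigma$ correspond to characters of $C/R^\times$, with $\phi(\mathrm{Frob}_{(\alpha)})=\phi(\alpha)$.

A *coefficient module* is a finitely generated $\mathcal O$-module $M$ with a continuous action of $\mathcal K/\{\pm1\}$.

If $\bar\rho=\operatorname{Ind}\bar\psi$, enlarge $K$ so that $\bar\psi$ is $\mathbb F$-valued, and let $\psi$ be its Teichmüller lift. Let $M[\psi]$ be the $\psi$-eigenspace of the prime-to-$p$ part $C'$ of $C$. If $\bar\rho$ is not induced from $E$ over $\bar{\mathbb F}_p$, put $M[\psi]=0$. In both cases $M\mapsto M[\psi]$ is exact, and $P$ acts on $M[\psi]$.

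For primes $q\notin\Sigma$, the Hecke operator $T_q$ and the scalar matrix $\langle q\rangle$ act on $H^i(\Delta,M)$. In the polynomial ring over $\mathcal O$ on these operators, let
$$\mathfrak m=\big(\varpi,\ T_q-\operatorname{tr}\bar\rho(\mathrm{Frob}_q),\ q\langle q\rangle-\det\bar\rho(\mathrm{Frob}_q)\big).$$
For an $\mathcal O$-free coefficient module $L$ and $V=KL$, put
$$n(V)=\tfrac12\operatorname{rank}H^1(\Delta,L)_{\mathfrak m}.$$

**Theorem 3.1.** *There is a function $\nu$ from finite-length coefficient modules to $\mathbb Q_{\ge0}$, additive in short exact sequences, such that for every $L$,*
$$n(V)=\nu(\bar L)-\frac1p\sum_{1\ne u\in P}\operatorname{tr}\big(u\mid V[\psi]\big).$$

The group $C/R^\times$ acts on $H^i(P,M)$ for every $i\ge0$. We let the Hecke operators act on these groups by
$$T_q=\sum_{(\alpha)\subset R,\ \mathrm N\alpha=q}\alpha,$$
with $\langle q\rangle$ again the scalar matrix. The next lemma is a form of the observation of Serre and Carayol. Its orbit argument is the Brauer homomorphism for Hecke algebras, as in [TV].

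**Lemma 3.2.** *Let $M$ be a coefficient module.*

1. *Restriction $H^i(\Delta,M)\to H^i(P,M)$ is Hecke-equivariant for $i\ge1$, surjective for $i=1$, and bijective for $i=2$.*
2. *$H^0(\Delta,M)_{\mathfrak m}=0$.*
3. *$H^0(P,M)_{\mathfrak m}\cong(M[\psi]^P)^{\oplus2}$ as $\mathcal O$-modules.*

*Proof.* (1) The group $\Delta$ is the free product of $P$ and a cyclic group of order prime to $p$. The Mayer–Vietoris sequence gives the surjectivity and the bijectivity.

Let $\Gamma$ be the group of rational matrices of positive determinant that lie in $\mathcal K$, modulo $\pm1$. Choose a projective resolution $F_\bullet$ of $\mathbb Z$ over $\mathbb Z\Gamma$, and put $Y^\bullet=\operatorname{Hom}_{\mathbb Z}(F_\bullet,M)$. The invariants of $Y^\bullet$ under any subgroup compute the cohomology of that subgroup.

On a $\Delta$-invariant cocycle $y$ we have $T_qy=\sum gy$, summed over the cosets $g\Delta$ of integer matrices of determinant $q$. These cosets correspond to the sublattices $g\mathbb Z^2\subset R$ of index $q$.

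A coset is fixed by $P$ exactly when its sublattice is an ideal $(\alpha)$, and then we may take $g=\alpha$. All other $P$-orbits are free. A free orbit contributes $\sum_{u\in P}ugy$. This is a corestriction from the trivial subgroup, so its class vanishes in positive degree. This proves equivariance.

(2) The group $\mathrm{SL}_2(\mathbb Z)$ is dense in $\prod_{\ell\in\Sigma}\mathrm{SL}_2(\mathbb Z_\ell)$. So $\mathcal K$ preserves $M^\Delta$ and acts on it through the determinant. Every residual eigensystem on $M^\Delta$ therefore has the form
$$T_q=(1+q)\bar\chi(q),\qquad q\langle q\rangle=q\bar\chi(q)^2.$$
Such a system belongs to a reducible representation. By Chebotarev and Brauer–Nesbitt, it is not the system of $\bar\rho$.

(3) After extending scalars, decompose $M^P$ into generalized eigenspaces for residual characters $\bar\phi$ of $C/R^\times$. On the $\bar\phi$-part, the residual eigenvalue of $T_q$ is $\sum\bar\phi(\alpha)$. That of $q\langle q\rangle$ is $\eta(q)\bar\phi(q)$, because $q\equiv\eta(q)\pmod p$.

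These are the trace and determinant of $\mathrm{Frob}_q$ on $\operatorname{Ind}\bar\phi$. So localization at $\mathfrak m$ keeps exactly the parts with $\operatorname{Ind}\bar\phi\cong\bar\rho$. If there are any such characters, they are the two distinct characters $\bar\psi$ and $\bar\psi^c$. The element $c\in\mathrm{GL}_2(\mathbb Z)\subset\mathcal K$ interchanges the two parts. ∎

*Proof of Theorem 3.1.* Write $h^i(M)=H^i(\Delta,M)_{\mathfrak m}$ and $h_P^i(M)=H^i(P,M)_{\mathfrak m}$. For $M$ of finite length, put
$$\mu(M)=\operatorname{len}h^1(M)+\operatorname{len}h_P^0(M)-\operatorname{len}h_P^1(M).$$

Let $0\to M_1\to M_2\to M_3\to0$ be an exact sequence of coefficient modules. By Lemma 3.2(1), the maps $h^2(M_1)\to h^2(M_2)$ and $h_P^2(M_1)\to h_P^2(M_2)$ have the same kernel $X$. Using Lemma 3.2(2), we obtain exact sequences
$$0\to h^1(M_1)\to h^1(M_2)\to h^1(M_3)\to X\to0,$$
$$0\to h^0_P(M_1)\to h^0_P(M_2)\to h^0_P(M_3)\to h^1_P(M_1)\to h^1_P(M_2)\to h^1_P(M_3)\to X\to0.$$
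If the $M_j$ have finite length, add the two alternating sums of lengths. The term $X$ cancels, so $\mu$ is additive.

Now apply the same sequences to $0\to L\xrightarrow{\varpi}L\to\bar L\to0$. The first shows that $h^1(L)$ is torsion free. The module $h^0_P(L)$ is also torsion free, and $h^1_P(L)$ has finite length. We get
$$\begin{aligned}
\operatorname{len}h^1(\bar L)&=2n(V)+\operatorname{len}X,\\
\operatorname{len}h_P^0(\bar L)&=\operatorname{rank}h_P^0(L)+\operatorname{len}\big(h_P^1(L)[\varpi]\big),\\
\operatorname{len}h_P^1(\bar L)&=\operatorname{len}\big(h_P^1(L)/\varpi\big)+\operatorname{len}X.
\end{aligned}$$
The two terms involving $h_P^1(L)$ are equal. By Lemma 3.2(3),
$$\tfrac12\mu(\bar L)=n(V)+\dim V[\psi]^P.$$
Since $\dim V[\psi]^P=\frac1p\sum_{u\in P}\operatorname{tr}(u\mid V[\psi])$, the stated formula holds for the additive function
$$\nu(M)=\tfrac12\mu(M)-\tfrac1p\operatorname{len}M[\psi].$$

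It remains to show that $\nu\ge0$. By additivity we may assume $\varpi M=0$. The surjectivity in Lemma 3.2(1) gives $\frac12\mu(M)\ge\dim M[\psi]^P$. A generator of $P$ acts unipotently with Jordan blocks of size at most $p$. Hence $\dim M[\psi]^P\ge\frac1p\dim M[\psi]$. ∎

## 4. Local types

We first recall what $n(V)$ counts. Let $\sigma$ be a finite-dimensional smooth representation of $\mathcal K$, and let $\mathcal K$ act on $\operatorname{Sym}^{k-2}K^2$ through $\mathrm{GL}_2(\mathbb Z_p)$. Assume that $-1$ acts trivially on their tensor product. The Eichler–Shimura isomorphism gives
$$n(\operatorname{Sym}^{k-2}K^2\otimes\sigma)=\sum_f\dim\operatorname{Hom}_{\mathcal K}\Big(\sigma,\bigotimes_{\ell\in\Sigma}\Pi_{f,\ell}\Big).\tag{4.1}$$
The sum runs over newforms $f$ of weight $k$ and level supported in $\Sigma$ with $\bar\rho_f\cong\bar\rho$. Eisenstein classes do not contribute, because $\bar\rho$ is irreducible.

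Here $\operatorname{tr}\rho_f(\mathrm{Frob}_q)=a_q(f)$, and $\Pi_{f,\ell}$ is the contragredient of the local component of the automorphic representation of $f$. For $\ell\ne p$, its Langlands parameter is the Weil–Deligne representation of $\rho_f$ at $\ell$, up to an unramified twist [Ca1].

The following lemma collects standard facts about types.

**Lemma 4.1.** *Let $\ell\ne p$, let $\vartheta$ be a smooth character of $C_\ell$, and let $\ell^a$ be the conductor of $\vartheta/\vartheta^c$. There is an irreducible smooth representation $\sigma(\vartheta)$ of $\mathrm{GL}_2(\mathbb Z_\ell)$ with the following properties.*

1. *It occurs once in an infinite-dimensional irreducible representation of $\mathrm{GL}_2(\mathbb Q_\ell)$ whose parameter has zero monodromy and inertial restriction $\tau(\vartheta)$. It occurs in no other infinite-dimensional irreducible representation.*
2. *If $a=0$, it is a character extending $\vartheta$. If $a>0$ and $t\in C_\ell$ is nonscalar modulo $\ell$, then*
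$$\operatorname{tr}\sigma(\vartheta)(t)=\eta(\ell)^a\big(\vartheta(t)+\vartheta^c(t)\big).$$
3. *Its semisimplified reduction depends only on $a$ and the reduction of $\vartheta$.*
4. *If $\ell$ is inert and $a\ge1$, its dimension is $(\ell-1)\ell^{a-1}$. If moreover $a\ge2$, its character vanishes on elements whose reduction modulo $\ell$ is not conjugate into $\mathbb F_{\ell^2}^\times$.*

*Proof.* We use the usual types, for which irreducibility and (1) are proved in [He]. We recall their construction in order to check (2)–(4). Note that congruent characters differ by a character of $p$-power order, which factors through $(R/\ell)^\times$.

If $a=0$, then $\vartheta=\chi\circ\mathrm N$ and $\sigma(\vartheta)=\chi\circ\det$. The claims are clear.

Suppose $a>0$ and $\ell$ splits, with $\vartheta=(\chi_1,\chi_2)$. Then $\sigma(\vartheta)$ is induced from the character
$$g\mapsto\chi_2(\det g)\,(\chi_1/\chi_2)(g_{11})$$
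of the group of matrices that are upper triangular modulo $\ell^a$. This gives (3). An element $t$ as in (2) has exactly two fixed points on $\mathbb P^1(\mathbb Z/\ell^a)$, which gives (2).

Suppose $a>0$ and $\ell$ is inert. After twisting by a character of the determinant, we may assume that $\vartheta$ itself has conductor $\ell^a$. If $a=1$, then $\sigma(\vartheta)$ is the cuspidal representation of $\mathrm{GL}_2(\mathbb F_\ell)$ attached to $\vartheta$, and the claims follow from its character table [BH, §6.4].

If $a\ge2$, put $m=\lfloor a/2\rfloor$ and $J=C_\ell\,(1+\ell^mM_2(\mathbb Z_\ell))$. Then $\sigma(\vartheta)=\operatorname{Ind}_J^{\mathrm{GL}_2(\mathbb Z_\ell)}\Lambda$, with $\Lambda$ as in [BH, §§19.3–19.4]:

- For even $a$, $\Lambda$ is a character extending $\vartheta$.
- For odd $a$, $\Lambda$ has dimension $\ell$. The principal units of $C_\ell$ act on it through $\vartheta$, and its trace on nonscalar Teichmüller representatives is $-\vartheta$.

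In both cases $\operatorname{tr}\Lambda(t)=(-1)^a\vartheta(t)$ for $t$ as in (2). Multiplying $\vartheta$ by a character of $\mathbb F_{\ell^2}^\times$ twists $\Lambda$ by the inflation of that character to $J$. This gives (3), and (4) follows from the description as an induced representation.

Finally, $t$ generates the ring $R/\ell^m$. So $g^{-1}tg\in J$ forces $g$ to normalize $R/\ell^m$, that is, $g\in J\cup cJ$. The formula for an induced character now gives (2). ∎

## 5. Proof of Theorem B

Let $\bar\rho=\operatorname{Ind}\bar\psi$. Take $\Sigma$ and $K$ large enough for the finitely many types under consideration, and put
$$\sigma(\theta)=\bigotimes_{\ell\in\Sigma,\ \ell\ne p}\sigma(\theta_\ell).$$
For every type $\theta$, the character $\theta/\theta^c$ has conductor $\mathfrak c$. By Lemma 4.1(3), the semisimplified reduction $\bar\sigma$ of $\sigma(\theta)$ does not depend on $\theta$. Write $\nu'(\bar W)=\nu(\bar W\otimes\bar\sigma)$. This function is additive and nonnegative.

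### 5.1. Proof of (1)

Let $W$ be a continuous finite-dimensional representation of $\mathrm{GL}_2(\mathbb Z_p)$ over $K$. Assume that $-1$ acts on $W$ by $\theta(-1)$, and that $\zeta$ and $\zeta^{-1}$ have the same trace $w$. We claim that
$$n(W\otimes\sigma(\theta))=\nu'(\bar W)-w\,\eta(\mathfrak c)\Big([\theta(\zeta)=1]-\frac1p\Big).\tag{5.1}$$

For $V=W\otimes\sigma(\theta)$, the space $V[\psi]$ is a tensor product of local eigenspaces. Let $u=\zeta^{\pm1}$. We compute its trace on each factor.

- **At $p$.** The group $C_p'$ is trivial if $p=2$. If $p=3$, it is $\{\pm1\}$, and $\psi_3(-1)=\theta(-1)$ because $\psi$ is trivial on $R^\times$. So the eigenspace is all of $W$, and the trace is $w$.
- **At $\ell\nmid p\mathfrak c$.** The factor is one-dimensional, and the trace is $\theta_\ell(u)$.
- **At $\ell\mid\mathfrak c$.** For $t\in C'_\ell$, the element $ut$ is nonscalar modulo $\ell$, because its $p$-part $u$ is. The characters $\theta_\ell$ and $\theta_\ell^c$ restrict to the distinct characters $\psi_\ell$ and $\psi_\ell^c$ of $C'_\ell$. By Lemma 4.1(2), the trace is
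$$\int_{C_\ell'}\eta(\ell)^{v_\ell(\mathfrak c)}\big(\theta_\ell(ut)+\theta^c_\ell(ut)\big)\psi_\ell(t)^{-1}\,dt=\eta(\ell)^{v_\ell(\mathfrak c)}\theta_\ell(u).$$

Multiplying, we get $\operatorname{tr}(u\mid V[\psi])=w\,\eta(\mathfrak c)\,\theta(u)$.

If $p=3$, then $\frac13(\theta(\zeta)+\theta(\zeta^{-1}))=[\theta(\zeta)=1]-\frac13$. If $p=2$ and $\theta(-1)=1$, then $\frac12\theta(\zeta)=[\theta(\zeta)=1]-\frac12$. If $p=2$ and $\theta(-1)=-1$, then $w=0$, since $\zeta^{-1}=-\zeta$. In each case Theorem 3.1 gives (5.1).

Now take $W=\operatorname{Sym}^{k-2}K^2$. By (4.1) and Lemma 4.1(1), the left side of (5.1) is $n_k(\theta)$. Also
$$w=\frac{\zeta^{k-1}-\zeta^{1-k}}{\zeta-\zeta^{-1}}=\eta(k-1).$$
With $\nu_k=\nu'(\operatorname{Sym}^{k-2}\mathbb F^2)$, we obtain
$$n_k(\theta)=\nu_k-\eta\big((k-1)\mathfrak c\big)\Big([\theta(\zeta)=1]-\frac1p\Big).\tag{5.2}$$
This proves (1).

### 5.2. Proof of (2)

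Choose a prime $\ell\mid\mathfrak c$. The group $\langle\zeta\rangle$ injects into $(R/\ell)^\times$. So $(R/\ell)^\times$ has a character $\xi$ of $p$-power order such that $\xi(\zeta)$ has order $p$. Necessarily $\xi(-1)=1$. The types $\theta_0$ and $\theta_0\xi$ have the same parity, and they realize both values of $[\theta(\zeta)=1]$.

By (5.2), $n_k(\theta)>0$ whenever $\nu_k\ge1$. Below, $\chi$ denotes the Teichmüller lift of a power of the determinant of $\mathrm{GL}_2(\mathbb F_p)$.

**Case $p=2$ and $k\ge3$, or $p=3$ and $k\ge4$ even.** Here $\theta_0(-1)=1$. By (5.1) with $W=\chi$, the numbers $n(\chi\otimes\sigma(\theta_0))$ and $n(\chi\otimes\sigma(\theta_0\xi))$ differ by one. So $n(\chi\otimes\sigma(\theta'))\ge1$ for one of these two types $\theta'$.

Let $\mathrm{St}$ be the Steinberg representation of $\mathrm{GL}_2(\mathbb F_p)$. An infinite-dimensional irreducible representation of $\mathrm{GL}_2(\mathbb Q_p)$ containing $\chi$ is a twist of an unramified principal series, so it also contains $\mathrm{St}\otimes\chi$. By (4.1), $n(\mathrm{St}\otimes\chi\otimes\sigma(\theta'))\ge1$.

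The element $\zeta$ has exactly one fixed point on $\mathbb P^1(\mathbb F_p)$, so its trace on $\mathrm{St}$ is zero. Then (5.1) gives
$$\nu'(\overline{\mathrm{St}\otimes\chi})\ge1\qquad\text{for every }\chi.$$

The module $\operatorname{Sym}^{k-2}\mathbb F^2$ has some $\overline{\mathrm{St}\otimes\chi}$ as a composition factor. Indeed, all other simple $\mathbb F[\mathrm{GL}_2(\mathbb F_p)]$-modules with trivial central character are powers of the determinant, whereas an element of order $p+1$ in $\mathrm{SL}_2(\mathbb F_p)$ acts semisimply and nontrivially on $\operatorname{Sym}^{k-2}\mathbb F^2$. Hence $\nu_k\ge1$.

**Case $p=3$ and $k$ odd.** Apply (5.1) to $W=K^2\otimes\chi$, for which $w=-1$, with both $\theta_0$ and $\theta_0\xi$. The left side is nonnegative, so
$$\nu'(\mathbb F^2\otimes\bar\chi)\ \ge\ \begin{cases}1/3&\text{if }\eta(\mathfrak c)=1,\\ 2/3&\text{if }\eta(\mathfrak c)=-1.\end{cases}$$
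The modules $\mathbb F^2\otimes\bar\chi$ are the only simple modules on which $-1$ acts nontrivially. So $\operatorname{Sym}^{k-2}\mathbb F^2$ has $(k-1)/2$ composition factors of this form. Hence $\nu_k\ge1$ if $k\ge7$, or if $k=5$ and $\eta(\mathfrak c)=-1$.

**The remaining cases.** These are $k=2$; $(p,k)=(3,3)$; and $(p,k)=(3,5)$ with $\eta(\mathfrak c)=1$. In each of them $\varepsilon=\eta((k-1)\mathfrak c)$ is $\pm1$, and $\theta_0$ and $\theta_0\xi$ have the parity of $k$.

Compare $\theta$ with these two types using (1). If $\varepsilon=1$ and $\theta(\zeta)\ne1$, then $n_k(\theta)=n_k(\theta_0)+1$. If $\varepsilon=-1$ and $\theta(\zeta)=1$, then $n_k(\theta)=n_k(\theta_0\xi)+1$. The cases left over are exactly the seven rows of the table.

### 5.3. Proof of (3)

In each example $\mathfrak c$ is a power of one inert prime $\ell$, and $\Sigma=\{p,\ell\}$. The representation $V=\operatorname{Sym}^{k-2}K^2\otimes\sigma(\theta)$ of $\mathcal K$ is absolutely irreducible of dimension greater than one. So $V^\Delta=0$, by the argument for Lemma 3.2(2).

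Let $s,u\in\mathrm{SL}_2(\mathbb Z)$ have orders $4$ and $3$. The Mayer–Vietoris sequence gives
$$\begin{aligned}\dim H^1(\Delta,V)&=\dim V-\dim V^{s}-\dim V^{u}\\&=\frac{\dim V}6-\frac{\operatorname{tr}s}2-\frac{\operatorname{tr}u+\operatorname{tr}u^{-1}}3.\end{aligned}\tag{5.3}$$
It suffices to show that this vanishes. All traces below come from Lemma 4.1.

**The five cases with $p=3$.** Here $\ell=2$. Choose a character of
$$(1+\tfrac{\mathfrak c}2R_2)/(1+\mathfrak cR_2)\cong\mathbb F_4,\qquad R_2=R\otimes\mathbb Z_2,$$
that is not fixed by $c$. Extend it to a character $\theta_0$ of $R_2^\times$ of $2$-power order.

If $\mathfrak c=4$, then $-1$ corresponds to $1\in\mathbb F_4$, and non-invariance means $\theta_0(-1)=-1$. This is the parity needed for $k=3,5$. If $\mathfrak c\ge8$, then $-1\notin1+\frac{\mathfrak c}2R_2$, so we can arrange $\theta_0(-1)=(-1)^k$.

Let $\bar\psi$ be the product of $\bar\theta_0$ and the $k$-th power of the reduction map $(R\otimes\mathbb Z_3)^\times\to\mathbb F_3^\times$. This character is trivial on $R^\times$. It defines an irreducible $\bar\rho$ with the required $\mathfrak c$.

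Take $\theta=\theta_0$ or $\theta_0\xi$, as the row requires. The reduction of $s$ modulo $2$ is an involution, so it is not conjugate into $\mathbb F_4^\times$. Therefore
$$\dim V=\frac{(k-1)\mathfrak c}2,\qquad\operatorname{tr}s=0,\qquad\operatorname{tr}u^{\pm1}=\eta\big((k-1)\mathfrak c\big)\big(\theta(\zeta)+\theta(\zeta)^{-1}\big).$$

- For $(k,\mathfrak c)=(2,16),(3,8),(5,4)$ with $\theta(\zeta)=1$, formula (5.3) gives $\frac86-\frac43=0$.
- For $(k,\mathfrak c)=(2,8),(3,4)$ with $\theta(\zeta)\ne1$, it gives $\frac46-\frac23=0$.

**The case $p=2$, $\mathfrak c=9$.** Let $\theta$ be a character of $(R/9)^\times$ of order $3$ that is not fixed by $c$, and let $\bar\psi=\bar\theta$. Then $\theta(i)=1$, $\dim V=6$ and $\operatorname{tr}s=2$. The element $u$ is a nontrivial unipotent modulo $3$, so $\operatorname{tr}u^{\pm1}=0$. Formula (5.3) gives $1-1=0$.

**The case $p=2$, $\mathfrak c=11$.** Let $\theta$ be a character of $(R/11)^\times\cong\mathbb Z/120$ of order $12$. Then $\bar\psi=\bar\theta$ has order $3$, so $\bar\psi^c=\bar\psi^{11}\ne\bar\psi$. We have $\theta(i)=-1$, and $\theta$ is nontrivial on the elements of order $3$. So $\dim V=10$, $\operatorname{tr}s=2$ and $\operatorname{tr}u^{\pm1}=1$. Formula (5.3) gives $\frac{10}6-1-\frac23=0$. ∎
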